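\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\zed}{\mathbb Z}
\newcommand{\real}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cS}{\mathcal S}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Tangential structures and homotopy equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gompf proved that homotopy equivalences act functorially on spin and
spin$^c$--structures. We prove the same for the structure defined by any stable
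characteristic class, with any coefficients, provided only that its existence
is a homotopy invariant, and we determine all such classes by explicit
congruences. For more general structures we give a necessary and sufficient
condition, and find one that is homotopy invariant without being pulled back
from $BSG$. We also extend the correspondence of spin$^c$--structures to all
maps of odd degree.
\end{abstract}

\section{Introduction}

Homotopy equivalent manifolds can have different stable tangent bundles, so one
does not expect a homotopy equivalence to act on structures defined in terms of
those bundles. Gompf \cite[Theorem~5]{G} showed that spin and
spin$^c$--structures are exceptions: they can be defined on all oriented
Poincar\'e pairs, and are functorial for proper homotopy equivalences. The
reason is that both are pulled back along the map $j\colon BSO\to BSG$, so they
depend only on the Spivak fibration. In this paper we ask which other
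structures behave in this way, and whether they must do so for the same reason.

Spin and spin$^c$--structures are trivializations of the classes $w_2$ and
$W_3$. We first replace these by an arbitrary class $x\in H^n(BSO;A)$, where
$A$ is any abelian group. An analogue of Gompf's theorem certainly requires the
vanishing of $x$ to be a homotopy invariant of closed, simply connected
manifolds. We show that this weak condition already forces $x$ to extend over
$BSG$, and so implies the full functorial statement for Poincar\'e pairs
(Theorem~\ref{main}). It is also equivalent to a list of congruences, one for
each partition of $n/4$, whose moduli come from the denominators of Bernoulli
numbers. In particular, we obtain all homotopy invariant stable characteristic
classes, with all coefficients.

This suggests that a structure $\theta\colon B\to BSO$ might be homotopy
invariant only if it is pulled back from $BSG$. That is false. When the fiber
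is a finite Postnikov tower of finite type, homotopy equivalences act
functorially and locally on $\theta$--structures exactly when $\theta$ extends
over the threefold fiberwise join of $BSO$ over $BSG$ (Theorem~\ref{join}). This
condition is strictly weaker, even for fibers with just two homotopy groups
(Theorem~\ref{exotic}). Finally we return to spin$^c$--structures, and show that
the homotopy equivalence in Gompf's theorem can be replaced by any proper map
of odd degree, while every even degree fails (Theorem~\ref{odd}).

Many homotopy invariant classes have long been known. These include the
Stiefel--Whitney classes, Wu's classes at odd primes (eg \cite{Mi2}), and the
Pontryagin classes modulo $24$ (see \cite[\S3.1]{Sa} for a summary). The higher
torsion of $BSG$ was analyzed by Madsen \cite{Ma} and May \cite{CLM}. The
Pontryagin powers that we use to produce classes on $BSG$ are a standard tool
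in that subject, and we claim no novelty for the individual classes. Our point
is that they account for everything; the bound showing this comes from a
theorem of Adams \cite{Ad}. The use of fiberwise joins to kill cup products is
due to \v Svarc \cite{Sv}. For compact triangulated manifolds, the spin half of
Theorem~\ref{odd} follows from the work of Brumfiel and Morgan \cite{BM}, who
describe spin structures by quadratic functions on cocycles.

\section{Structures defined by a characteristic class}

Manifolds will be smooth and oriented, but may be noncompact or have boundary.
Poincar\'e pairs are oriented and possibly noncompact, as in \cite{G,Sp}. An
\emph{equivalence} is an orientation-preserving, proper homotopy equivalence of
pairs. We use the standard properties of the Spivak fibration $\nu_X$
\cite{At,Sp}. For a manifold, it is the stable normal sphere bundle. An
equivalence $X_1\to X_2$ is covered by a fiberwise equivalence
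$\nu_{X_1}\to\nu_{X_2}$, characterized up to homotopy by compatibility with the
(locally finite) Pontryagin--Thom collapse classes. This covering map is
functorial, commutes with restriction to open subsets of manifolds, and is the
usual one for a diffeomorphism.

Given a fibration $\theta\colon B\to BSO$ and a stable oriented vector bundle
$\xi$, let $\cS_\theta(\xi)$ be the set of vertical homotopy classes of lifts
of its classifying map. For a manifold, put $\cS_\theta(M)=\cS_\theta(\nu_M)$.
(To work with tangent bundles instead, pull $\theta$ back by the inversion of
$BSO$, which is compatible with that of $BSG$.)

\begin{definition}
A \emph{correspondence} for $\theta$ assigns to each equivalence
$g\colon M_1\to M_2$ of manifolds a bijection
$g^*\colon\cS_\theta(M_2)\to\cS_\theta(M_1)$. It must be functorial, depend
only on the proper homotopy class of $g$, and agree with the usual map when $g$
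is a diffeomorphism. It is \emph{local} if it commutes with restriction to each
open set $V\subset M_2$ for which $g^{-1}(V)\to V$ is again an equivalence.
\end{definition}

Now fix $x\in H^n(BSO;A)$, $n\ge2$, and a map $BSO\to K(A,n)$ representing it.
An \emph{$x$--structure} is a structure for the pullback of the path fibration.
The set $\cS_x(M)$ is nonempty exactly when $x(M)=x(\nu_M)$ vanishes, and it is
then a torsor over $H^{n-1}(M;A)$.

To state the congruences, let $L$ be the Hopf line bundle, and let
$b_i\in H_{4i}(BSO;\zed)$ be the image of $[\CP^{2i}]$ under its classifying
map. For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$, write
$b_\lambda=b_{\lambda_1}\cdots b_{\lambda_l}$, using the product induced by
Whitney sum. Let $s_\lambda$ be the polynomial in the Pontryagin classes given
by the monomial symmetric function of $\lambda$. The classes $s_\lambda$ form a
basis of $H^*(BSO;\zed)$ modulo torsion, and all torsion has order $2$
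\cite{MS}. Since $\langle s_\lambda,b_\mu\rangle=\delta_{\lambda\mu}$, we have
\[
 H_*(BSO;\zed)=R\oplus T,\qquad R=\zed[b_1,b_2,\dots],\qquad 2T=0 .
\]
Define positive integers $m_i$ by their $p$--adic valuations:
\[
 v_2(m_i)=3+v_2(i),\qquad
 v_p(m_i)=\begin{cases}1+v_p(i)&\text{if }(p-1)\mid 2i\\
 0&\text{otherwise}\end{cases}\quad(p\text{ odd}).
\]
Thus $m_i=24,240,504,480,\dots$ is the denominator of $B_{2i}/4i$. Put
$m_\lambda=\gcd(m_{\lambda_1},\dots,m_{\lambda_l})$. Our condition on $x$ is
\begin{equation}\tag{$*$}
 m_\lambda\,\langle x,b_\lambda\rangle=0\ \text{ in }A
 \quad\text{for every partition $\lambda$ of $n/4$.}
\end{equation}
It is vacuous unless $4$ divides $n$.

\begin{proposition}\label{necessary}
Suppose that the existence of an $x$--structure is an oriented homotopy
invariant of closed, simply connected manifolds. Then $x$ satisfies $(*)$.
\end{proposition}

\begin{proof}
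We may assume that $4\mid n$.

\emph{Step 1: from manifolds to bundles.} Let $\xi_0,\xi_1\colon K\to BSO$ be
bundles over a finite, simply connected complex, with $j\xi_0\simeq j\xi_1$. We
claim that $x(\xi_0)=0$ if and only if $x(\xi_1)=0$. Let $N$ be the boundary of
a smooth regular neighborhood of $K$ in a high-dimensional Euclidean space. It
is closed, simply connected and stably parallelizable, and the projection
$N\to K$ has a right homotopy inverse by general position. Choose oriented
bundles over $N$ of the same large rank, stably inverse to the pullbacks of
$\xi_0$ and $\xi_1$. Their sphere bundles $M_0,M_1$ are equivalent closed,
simply connected manifolds, and $\nu_{M_i}$ is the pullback of $\xi_i$. The
sphere bundles have sections, so the maps $M_i\to K$ are injective on
cohomology. The claim follows.

\emph{Step 2: from the vanishing of $x$ to $x$ itself.} Let
$\iota\colon G/O\to BSO$ be the fiber of $j$, and put $Y=BSO\times G/O$. Let
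$\pr,\sigma\colon Y\to BSO$ be the projection and its Whitney sum with $\iota$,
so that $j\sigma\simeq j\,\pr$. We claim that
\begin{equation}\label{invariant}
 \sigma^*x=\pr^*x .
\end{equation}
Since $BSO$ has finite skeleta, $x$ comes from a class $x_0$ with coefficients
in a finitely generated subgroup $A_0\subset A$. The homotopy fiber $Y_0$ of
$\pr^*x_0\colon Y\to K(A_0,n)$ is simply connected and has finite skeleta.
Applying Step~1 to its $(n+1)$--skeleton shows that $\sigma^*x$ vanishes on
$Y_0$. The Serre exact sequence
\[
 \Hom(A_0,A)\longrightarrow H^n(Y;A)\longrightarrow H^n(Y_0;A)
\]
now gives $\sigma^*x=\pr^*\varphi_*x_0$ for some $\varphi\colon A_0\to A$.
Restricting to $BSO$ shows that $\varphi_*x_0=x$, which proves
\eqref{invariant}.

\emph{Step 3: the congruences.} Extend $\langle x,\cdot\rangle$ by zero to all
degrees, and let $I$ be the homogeneous ideal of those $a\in R$ with
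$\langle x,aR\rangle=0$. It suffices to show that $m_ib_i\in I$ for $i\le n/4$,
and we can check this after localizing $R/I$ at a prime $p$. Let $k=3$ if
$p=2$, and let $k>0$ be a primitive root modulo $p^2$ otherwise. Then
$v_p(k^{2i}-1)=v_p(m_i)$.

By the Adams conjecture for plane bundles \cite[Theorem~1.3]{Ad}, the stable
bundle $\zeta=k^e(L^{\otimes k}-L)$ over $\CP^{n/2}$ is fiber homotopically
trivial for some $e$, so it factors through $G/O$. Its Stiefel--Whitney classes
vanish. Hence for $i>0$ the class $\zeta_*[\CP^{2i}]$ is zero modulo $2$, so it
lies in $2(R\oplus T)\subset R$. By \eqref{invariant}, it lies in $I$. We can
compute it modulo torsion from the diagonal of $\CP^{n/2}$: writing
$b(t)=1+\sum b_it^i$, it is the coefficient of $t^i$ in
\[
 \bigl(b(k^2t)/b(t)\bigr)^{k^e}.
\]
Over $(R/I)_{(p)}$ this series is therefore $1$ through order $n/4$. As $k^e$ is
a unit there, $b(k^2t)=b(t)$ through the same order. Thus $(k^{2i}-1)b_i=0$ in
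$(R/I)_{(p)}$, as required.
\end{proof}

For the converse we need classes on $BSG$. If $U$ is the universal Thom class,
define $w_i$ by $Sq^iU=w_iU$, and for $p$ odd define
$q_i\in H^{2i(p-1)}(BSG;\zed_p)$ by $P^iU=q_iU$. Let
$\mathcal W_p\subset H^*(BSG;\zed_p)$ be the subalgebra generated by the $w_i$
if $p=2$, and by the $q_i$ and $\beta q_i$ if $p$ is odd. Note that $j^*$ maps
$\mathcal W_2$ isomorphically onto $H^*(BSO;\zed_2)=\zed_2[w_2,w_3,\dots]$. The
following facts are classical (compare \cite{Mi2,Ma}); we include the short
proofs.

\begin{lemma}\label{classes}
{\rm(a)} Each $\mathcal W_p$ is closed under the Steenrod operations.

{\rm(b)} Each $w_{2i}^2$ lifts to $H^{4i}(BSG;\zed_8)$.
\end{lemma}

\begin{proof}
(a) For $p$ odd and $\epsilon=0,1$, we show that
$P^a\beta^\epsilon q_b\in\mathcal W_p$ by induction on $b$ and then on $a$. The
class vanishes for $a\ge pb$ by instability. For $a<pb$, the Adem relations
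express $P^a\beta^\epsilon P^bU$ in terms of operations on the classes
$P^tU=q_tU$ with $t<b$, so it lies in $\mathcal W_pU$. By the Cartan formula
and $\beta U=0$, it also equals
$\sum_{i\le a}(P^i\beta^\epsilon q_b)q_{a-i}U$. This completes the induction.
The case $p=2$ is the same, using $Sq^aSq^bU$ for $a<2b$.

(b) Let $u\in H^{4i}(BSG;\zed_4)$ be the Pontryagin square of $w_{2i}$, and let
$\beta'$ be the Bockstein of $\zed_2\to\zed_8\to\zed_4$. The class $\beta'u$ is
obtained from $w_{2i}$ by a mod $2$ cohomology operation. By Serre's theorem,
every such operation is a polynomial in iterated Steenrod squares, so
$\beta'u\in\mathcal W_2$. It is the reduction of an integral class, so $Sq^1$
kills it. Since $2T=0$, the $Sq^1$--cohomology of
$\mathcal W_2\cong H^*(BSO;\zed_2)$ vanishes in odd degrees. Hence
$\beta'u=Sq^1v$ for some $v$. If $2v$ denotes the image of $v$ under
$\zed_2\subset\zed_4$, then $\beta'(u+2v)=0$. Thus $u+2v$ lifts to $\zed_8$,
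and it reduces to $w_{2i}^2$.
\end{proof}

\begin{proposition}\label{extend}
A class $x\in H^n(BSO;A)$ extends over $BSG$ if and only if it satisfies $(*)$.
\end{proposition}

\begin{proof}
A class that extends is preserved by equivalences, so it satisfies $(*)$ by
Proposition~\ref{necessary}.

For the converse, suppose first that $4\mid n$. Fix a prime $p$ and a partition
$\lambda$ of $n/4$ with $r=v_p(m_\lambda)>0$. Every part of $\lambda$ is
divisible by
\[
 d=2^{r-3}\quad(p=2),\qquad d=\tfrac12(p-1)p^{r-1}\quad(p\text{ odd}).
\]
Put $c_i=w_{2i}^{2d}$ if $p=2$, and $c_i=q_i^{p^{r-1}}$ if $p$ is odd. Recall
that the Pontryagin power lifts the $p$th power of any even-dimensional
$\zed_{p^s}$--class to $\zed_{p^{s+1}}$ \cite{T}. By iterating it, starting
from Lemma~\ref{classes}(b) if $p=2$, we see that each $c_i$ lifts to
$H^*(BSG;\zed_{p^r})$. On a sum of line bundles with Euler classes $y_a$, the
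class $c_i$ is the $i$th elementary symmetric function of the $y_a^{2d}$. The
class $s_\lambda$ is a symmetric function of the same variables, and so is a
polynomial in these elementary ones. We obtain
$u_\lambda\in H^n(BSG;\zed_{p^r})$ with
\[
 \langle j^*u_\lambda,b_\mu\rangle\equiv\delta_{\lambda\mu}\pmod p
 \qquad\text{for all partitions $\mu$ of $n/4$.}
\]

Let $D=\bigoplus_\lambda\zed_{m_\lambda}$ be the quotient of $R_n$ by the
elements $m_\lambda b_\lambda$, and let $D_p$ be its $p$--primary part. The
classes $u_\lambda$ together form a class $u\in H^n(BSG;D_p)$. Since $j^*u$
satisfies $(*)$, its evaluation $R_n\to D_p$ induces an endomorphism $\Phi$ of
$D_p$. This is the identity on $D_p/pD_p$, so it is onto, and hence is an
automorphism. Replace $u$ by $\Phi^{-1}_*u$ and sum over $p$. The result is a
class $\hat s\in H^n(BSG;D)$ whose evaluation on $R_n$ is the quotient map.
Condition $(*)$ says precisely that $\langle x,\cdot\rangle|R_n$ factors through
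some $\varphi\colon D\to A$. Subtracting $j^*\varphi_*\hat s$ from $x$, we may
assume that $x$ vanishes on $R_n$. This is automatic if $4\nmid n$.

For each $k$, the projection $H_k(BSO)\to T_k$ is the evaluation of a class in
$H^k(BSO;T_k)$. This class extends over $BSG$, because $T_k$ is a finite sum of
copies of $\zed_2$. Taking $k=n$ and subtracting again, we may assume that $x$
vanishes on all of $H_n(BSO)$. Then $x$ lies in the subgroup
$\Ext(H_{n-1}(BSO),A)=\Ext(T_{n-1},A)$. Taking $k=n-1$ shows that
$T_{n-1}\to H_{n-1}(BSG)$ is split injective, so $x$ comes from
$\Ext(H_{n-1}(BSG),A)$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be any abelian group, $n\ge2$ and $x\in H^n(BSO;A)$. The following are
equivalent.
\begin{enumerate}
\item[\rm(a)] The existence of an $x$--structure is an oriented homotopy
invariant of closed, simply connected manifolds.
\item[\rm(b)] Every equivalence $g\colon M_1\to M_2$ of manifolds satisfies
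$g^*x(M_2)=x(M_1)$.
\item[\rm(c)] $m_\lambda\langle x,b_\lambda\rangle=0$ for every partition
$\lambda$ of $n/4$.
\item[\rm(d)] The class $x$ extends over $BSG$.
\item[\rm(e)] The classes $x(X)$ and sets $\cS_x(X)$ can be extended from
manifolds to all Poincar\'e pairs, so that $\cS_x(X)$ is nonempty exactly when
$x(X)=0$ and is then a torsor over $H^{n-1}(X;A)$, and so that equivalences
$g\colon X_1\to X_2$ induce equivariant bijections
$g^*\colon\cS_x(X_2)\to\cS_x(X_1)$ functorially. On manifolds, these form a
local correspondence.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{necessary} and~\ref{extend} give
(a)$\Rightarrow$(c)$\Rightarrow$(d), and each of (b) and (e) implies (a). Given
(d), we argue as in \cite{G}. Regard $j$ as an inclusion, extend the chosen map
$BSO\to K(A,n)$ over $BSG$, and pull back the path fibration. Define $x(X)$ and
$\cS_x(X)$ by applying the extended class and this fibration to $\nu_X$. Then
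(b) and (e) follow from obstruction theory and the properties of the Spivak
fibration.
\end{proof}

\begin{examples}
(a) The only choice made in the proof is the extension over $BSG$. Up to
homotopy rel $BSO$, the choices form a torsor over $H^n(BSG,BSO;A)$. The pair
$(BSG,BSO)$ is $2$--connected with $\pi_3=\pi_2(G/O)=\zed_2$, so this group
vanishes for $x=w_2$ and $x=W_3$. In these cases we recover Gompf's canonical
correspondences.

(b) The conditions hold for every $x$ if $4\nmid n$ or $24A=0$. For $A=\zed$,
they hold exactly for the torsion classes.

(c) Write an integral polynomial in the Pontryagin classes as
$\sum a_\lambda s_\lambda$. Its reduction modulo $m$ satisfies the conditions
if and only if $m\mid a_\lambda m_\lambda$ for all $\lambda$. For
$p_k=s_{(1,\dots,1)}$ this says $m\mid24$, and for the Newton class $s_{(k)}$
it says $m\mid m_k$. For $ap_1^2+bp_2$, it says that $m$ divides both $240a$
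and $24(2a+b)$.
\end{examples}

\section{General structures}

Now regard $j$ as a fibration, and let $E_k$ be the $k$--fold fiber product of
$BSO$ over $BSG$. Then $E_k\simeq BSO\times(G/O)^{k-1}$. A map to $E_2$
classifies two stable bundles together with an oriented fiber homotopy
equivalence $\phi\colon\xi_0\to\xi_1$. Let $\Gamma\to BSG$ be the fiberwise
join of three copies of $BSO$. It is built from these copies by attaching three
copies of $E_2\times\Delta^1$ and one of $E_3\times\Delta^2$. We include $BSO$
in $\Gamma$ as the first copy.

\begin{theorem}\label{join}
Let $\theta\colon B\to BSO$ be a fibration whose fiber $F$ has finite skeleta
(up to homotopy) and only finitely many nonzero homotopy groups. Then $\theta$
admits a local correspondence if and only if it is pulled back from a fibration
over $\Gamma$. The ``if'' direction holds for every $F$.
\end{theorem}

\begin{proof}
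Suppose that $\theta$ extends over $\Gamma$. Let $\Lambda$ be the space of
lifts to $BSO$ of a given map $K\to BSG$, and let $\xi_0,\xi_1\in\Lambda$. The
join $\Lambda*\Lambda*\Lambda$ maps to the space of lifts to $\Gamma$. A path
in this join between $\xi_0$ and $\xi_1$, both taken in the first copy of
$\Lambda$, therefore induces a bijection
$\cS_\theta(\xi_1)\cong\cS_\theta(\xi_0)$. A join of three nonempty spaces is
simply connected, so the bijection does not depend on the path. These
bijections consequently compose correctly, are natural in $K$, and agree with
the usual transport along paths in $\Lambda$. Naturality for $K\times[0,1]$
shows that they are homotopy invariant. In other words, fiber homotopy
equivalences act functorially on $\theta$--structures, extending the action of
bundle isomorphisms. Applying this to the maps of Spivak fibrations gives a
local correspondence.

Conversely, suppose that a local correspondence is given, and that
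$\pi_i(F)=0$ for $i>r$. Fix integers $k\gg d\gg r$. Let
$\phi\colon\xi_0\to\xi_1$ be an oriented stable fiber homotopy equivalence over
a finite complex $K$ of dimension at most $r+2$. Replace $K$ by an open regular
neighborhood $N\subset\real^d$. Choose smooth bundles $V_i\to N$ of rank $k$,
with stable trivializations of $V_i\oplus\xi_i$. The framing of $N$ identifies
the normal bundle of the manifold $V_i$ with $\xi_i$, so
$\cS_\theta(V_i)=\cS_\theta(\xi_i)$. Up to homotopy, there is a unique fiber
homotopy equivalence between the sphere bundles of $V_0$ and $V_1$ whose join
with $\phi$ respects the trivializations. Its fiberwise open cone is an
equivalence $V_0\to V_1$ of manifolds, and remains one over each open subset of
$N$. We obtain
\[
 \phi^*\colon\cS_\theta(\xi_1)\to\cS_\theta(\xi_0).
\]
This map is functorial and homotopy invariant in $\phi$. It is the usual map
when $\phi$ is linear, since we can then take $V_0\to V_1$ to be a linear
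diffeomorphism. In particular, it does not depend on the choice of the $V_i$.

The maps $\phi^*$ are also natural for maps $h\colon K'\to K$ of such
complexes. Indeed, the neighborhood $N'$ of $K'$ is the interior of a
handlebody with handles of index at most $r+2$. By general position, applied
one handle at a time, an isotopy of $\real^d$ carries $N'$ into $N$ by a map
homotopic to $h$. This open embedding preserves framings up to homotopy, so
naturality follows from locality and compatibility with diffeomorphisms.

Let $B_0,B_1\to E_2$ be the two pullbacks of $\theta$. These spaces have finite
skeleta. Apply $\phi^*$ to the tautological structure over the
$(r+2)$--skeleton of $B_1$. This gives a map from that skeleton to $B_0$ over
$E_2$, which extends to $\Psi\colon B_1\to B_0$ because $\pi_i(F)=0$ for $i>r$.
By naturality and cellular approximation, $\Psi$ induces all of the maps
$\phi^*$. Vertical homotopies also extend from $(r+2)$--skeleta. Functoriality
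of $\phi^*$ therefore gives a vertical homotopy
$\Psi_{01}\Psi_{12}\simeq\Psi_{02}$ between the pullbacks of $\Psi$ to $E_3$,
and shows that $\Psi$ is homotopic to the identity over the diagonal. In
particular, $\Psi$ is a fiber homotopy equivalence. Now map each of the three
copies of $BSO$ to $B\mathrm{Aut}(F)$ by the classifying map of $\theta$. The
equivalence $\Psi$ extends this map over each $E_2\times\Delta^1$, and the
vertical homotopy extends it over $E_3\times\Delta^2$.
\end{proof}

When $F$ has a single homotopy group and $\theta$ is defined by a
characteristic class, Theorem~\ref{main} shows that $\Gamma$ can be replaced by
$BSG$. This fails at the next stage.

\begin{theorem}\label{exotic}
There is a fibration $\theta\colon B\to BSO$ that admits a local correspondence
but is not fiber homotopy equivalent to the pullback of any fibration over
$BSG$. Its fiber is connected, and its only nonzero homotopy groups are
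$\pi_{63}\cong\pi_{121}\cong\zed_5$.
\end{theorem}

\begin{proof}
All coefficients are in $\zed_5$. Recall from \cite{Mi1} that the operations
$Q_0=\beta$ and $Q_{i+1}=P^{5^i}Q_i-Q_iP^{5^i}$ are derivations, with
$\deg Q_i=2\cdot5^i-1$. The Steenrod algebra is spanned by products of distinct
$Q_i$'s with monomials in the reduced powers. Put $Q=Q_0Q_1Q_2$, of degree $59$.

\emph{The construction.} By Lemma~\ref{classes}(a), $Q(q_1^8)$ is a polynomial
in the classes $q_i$ and $\beta q_i$, which have degrees $8i$ and $8i+1$. Its
degree is $123\equiv3\pmod 8$, so each monomial has at least three factors of
the form $\beta q_i$. These vanish on $BSO$, whose cohomology is concentrated in
even degrees. Since $\Gamma$ is covered by three open sets that deform
fiberwise onto copies of $BSO$, the class $Q(q_1^8)$ vanishes on $\Gamma$. Thus
$q_1^8\colon\Gamma\to K(\zed_5,64)$ lifts to the homotopy fiber $Z$ of
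$Q\colon K(\zed_5,64)\to K(\zed_5,123)$. Let $\theta$ be the pullback to $BSO$
of the path fibration of $Z$. It has fiber $\Omega Z$, and it admits a local
correspondence by Theorem~\ref{join}.

\emph{A consequence of extending over $BSG$.} Suppose that $\theta$ extends
over $BSG$. The first stage $B'\to BSG$ of the fiberwise Postnikov tower of the
extension has fiber $K=K(\zed_5,63)$. It is classified by some
$y\in H^{64}(BSG)$ with $j^*y=j^*q_1^8$. The second stage is classified by a
class $\kappa\in H^{122}(B')$, whose restriction to $K$ is $\pm Q$ applied to
the fundamental class. Let $v\in H^{64}(BSG,B')$ be the tautological relative
class, which maps to $y$ in $H^{64}(BSG)$. Below degree $126$, the reduced
cohomology of $K$ is free over the Steenrod algebra on the fundamental class.
By the Leray--Hirsch theorem in this range,
\[
 \delta\kappa=\pm Qv+\textstyle\sum_\alpha c_\alpha\,\omega_\alpha v
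 \quad\text{in }H^{123}(BSG,B'),
\]
where $c_\alpha\in H^*(BSG)$ and the $\omega_\alpha$ are Steenrod operations of
degree less than $59$. Mapping to $H^*(BSG)$ gives
\begin{equation}\label{relation}
 \pm Qy+\textstyle\sum_\alpha c_\alpha\,\omega_\alpha y=0 .
\end{equation}
We will contradict this on a test space.

\emph{The test space.} Let $f\colon\CP^\infty\to\CP^\infty$ classify
$L^{\otimes2}$, and let $W$ be its mapping torus. By the Wang sequence,
$H^*(W)=\zed_5[z]\otimes\Lambda[\epsilon]$. Here $\epsilon$ is pulled back from
the circle, and $z\in H^8(W)$ restricts to $c_1(L)^4$. Since $H^8(W;\zed)=0$
and $H^9(W;\zed)=\zed_{15}$, we can scale $\epsilon$ so that
$\beta z=z\epsilon$. Restriction to $\CP^\infty$ is injective in even degrees,
so $P^kz^i=\binom{4i}kz^{i+k}$. It follows that
\[
 Q_0z=z\epsilon,\qquad Q_1z=(4-8)z^2\epsilon=z^2\epsilon,\qquad
 Q_2z=\tbinom85z^7\epsilon=z^7\epsilon,\qquad Q_iQ_{i'}z=0 .
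\]
The space $BSG$ has finite homotopy groups, and its $5$--primary factor
$BSG_{(5)}$ carries all of its mod $5$ cohomology. By \cite[Theorem~1.3]{Ad}
with $k=2$, the maps $\CP^\infty\to BSG_{(5)}$ given by $L$ and $L^{\otimes2}$
are homotopic on each finite skeleton. They are then homotopic, since the
relevant $\lim^1$ term involves only finite groups. Thus the first map extends
over $W$. Taking a Whitney sum, we obtain $h\colon W^{10}\to BSG$ such that on
$(\CP^\infty)^{10}$ the map $h^*$ is evaluation on the sum of the ten Hopf
bundles.

Write $H^*(W^{10})=\zed_5[z_1,\dots,z_{10}]\otimes
\Lambda[\epsilon_1,\dots,\epsilon_{10}]$ and $u=\sum z_a$. The class $h^*y-u^8$
vanishes on $(\CP^\infty)^{10}$ and has degree divisible by $8$, so each of its
terms contains at least eight of the $\epsilon_a$. Steenrod operations and
multiplication cannot lower this number. We will only use the coefficient of
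$\epsilon_1\epsilon_2\epsilon_3$ in the pullback of \eqref{relation}, so we may
replace $h^*y$ by $u^8$.

\emph{The contradiction.} Let $S\subset\zed_5[z_1,\dots,z_{10}]$ be the ring of
symmetric polynomials, $S^+$ its augmentation ideal, and $\fa$ the ideal of
$H^*(W^{10})$ generated by $S^+$. The reduced powers preserve $\fa$ and its
powers, and each derivation $Q_i$ maps $\fa^k$ into $\fa^{k-1}$. A product of
three distinct $Q_i$'s has degree at least $59$, so
$\omega_\alpha(u^8)\in\fa^6$ for all $\alpha$. On the other hand,
\[
 Q(u^8)=\pm\,8\cdot7\cdot6\;u^5\Bigl(\sum z_a\epsilon_a\Bigr)
 \Bigl(\sum z_a^2\epsilon_a\Bigr)\Bigl(\sum z_a^7\epsilon_a\Bigr).
\]
The coefficient of $\epsilon_1\epsilon_2\epsilon_3$ here is $\pm u^5\Delta$,
where $\Delta$ is the alternating sum of the six monomials in $z_1,z_2,z_3$
with exponents $1,2,7$. By Artin's theorem, $\zed_5[z_1,\dots,z_{10}]$ is free
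over $S$ on the monomials $\prod z_a^{i_a}$ with $i_a\le10-a$, and our six
monomials belong to this basis. Comparing their coefficients in
\eqref{relation} gives $u^5\in(S^+)^6$. This is impossible, since $u$ is one of
the polynomial generators of $S$.
\end{proof}

\section{Maps of odd degree}

Let $\cS(X)$ and $\cS^c(X)$ be the sets of spin and spin$^c$--structures on a
Poincar\'e pair, as in \cite{G}. A proper map $f$ between pairs of the same
dimension has a Gysin homomorphism $f_!$ on cohomology, Poincar\'e dual to
$f_*$ on locally finite homology.

\begin{theorem}\label{odd}
Let $f\colon(X_1,\partial X_1)\to(X_2,\partial X_2)$ be a proper map of
$d$--dimensional Poincar\'e pairs, of odd degree over each component of $X_2$.
Then $f$ induces maps $f_!\colon\cS(X_1)\to\cS(X_2)$ and
$f_!\colon\cS^c(X_1)\to\cS^c(X_2)$ satisfying $f_!(s+a)=f_!s+f_!a$. They are
functorial and depend only on the proper homotopy class of $f$. The second
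commutes with conjugation and satisfies $c_1(f_!s)=f_!c_1(s)$. If $f$ is an
equivalence, then $f_!$ is the inverse of Gompf's map $f^*$. For every even
degree, there are maps of closed manifolds for which no map on $\cS$
(respectively $\cS^c$) exists.
\end{theorem}

\begin{proof}
Let $\mathsf E$ be the homotopy pullback of the maps of spectra
\[
 H\zed_2\xrightarrow{\ Sq^2\ }\Sigma^2H\zed_2\longleftarrow\Sigma^2H\zed ,
\]
and let $X^\nu$ be the Thom spectrum of $\nu_X$, with mod $2$ Thom class $U$ in
degree $0$. A spin$^c$--structure is a homotopy class of pairs consisting of a
map $X\to K(\zed,2)$ and a homotopy from its reduction to $w_2$. The Thom
isomorphism is an equivalence of mapping spaces, and it carries $w_2$ to
$Sq^2U$. (The homotopy expressing this is chosen over $BSG$, where it is unique
since $H^1(BSG;\zed_2)=0$.) Thus a spin$^c$--structure is a lift of $U$ to
$\mathsf E$. As $H^{-1}(X^\nu;\zed_2)=0$, the set $\cS^c(X)$ is simply the
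preimage of $U$ in the group $\mathsf E^0(X^\nu)$.

Duality in a regular neighborhood of $X$ in Euclidean half-space identifies
$\mathsf E^0(X^\nu)$ with the locally finite homology group
$\mathsf E^{lf}_d(X,\partial X)$, naturally in the spectrum. Hence
\[
 \cS^c(X)=\{\,s\in\mathsf E^{lf}_d(X,\partial X)\ :\
 s\text{ maps to }[X]\in H^{lf}_d(X,\partial X;\zed_2)\,\}.
\]
A map of odd degree preserves the mod $2$ fundamental class, so we can define
$f_!$ to be $f_*$. The action of $H^2(X;\zed)$ comes from the fiber
$\Sigma^2H\zed$ of $\mathsf E\to H\zed_2$. The Chern class comes from the
projection $\mathsf E\to\Sigma^2H\zed$, and conjugation comes from the self-map
of $\mathsf E$ induced by $-1$ on $\Sigma^2H\zed$. All three are maps of
spectra, so they commute with $f_*$. If $f$ is an equivalence, the covering map
of Spivak fibrations respects the collapse classes and hence the duality, so
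$f_!f^*$ is the identity. For spin structures, use the fiber of $Sq^2$ in place
of $\mathsf E$.

Finally, $S^2\times S^2$ is spin, and maps with every even degree to its
symmetric quotient $\CP^2$, which is not. The manifold $M=SU(3)/SO(3)$ has
dimension $5$, has $H_2(M;\zed)=\zed_2$, and is not spin$^c$. In the
Atiyah--Hirzebruch spectral sequence for its spin$^c$ bordism, the only
possible differential on $H_5(M;\zed)$ takes values in $H_2(M;\zed)$. Every
even multiple of $[M]$ is therefore represented by a spin$^c$ manifold.
\end{proof}

\begin{remarks}
(a) Proposition~\ref{extend} has a version without orientations. Let $A$ be a
local system on $BO$, and suppose that $x\in H^n(BO;A)$ satisfies
\eqref{invariant} on $BO\times G/O$. Then $x$ extends over $BG$. Indeed, there
are compatible splittings $BO\simeq BSO\times\real P^\infty$ and
$BG\simeq BSG\times\real P^\infty$. Every complex of abelian groups is
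quasi-isomorphic to its cohomology, so
\[
 H^n(Y\times\real P^\infty;A)\cong
 \textstyle\bigoplus_iH^i\bigl(Y;H^{n-i}(\real P^\infty;A)\bigr),
\]
naturally in $Y$. Each component of $x$ satisfies \eqref{invariant}. It
therefore satisfies $(*)$, by Step~3 of Proposition~\ref{necessary}, and so
extends.

(b) The correspondences of Theorems~\ref{main} and~\ref{odd} apply to all
Poincar\'e pairs. The necessity statements, however, concern stable structures
on smooth manifolds of unrestricted dimension. We make no claim about
characteristic classes in $H^*(BSTOP;A)$, or about the additional invariants
that occur in a fixed dimension, such as the top $L$--class of a closed
manifold.
\end{remarks}

\end{document}
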